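\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}

\title[The Lagrangian Abhyankar--Moh problem]{Symplectically knotted affine
planes and the Lagrangian Abhyankar--Moh problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R10, 53D12; Secondary 53D35}
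\keywords{Embedding problem, polynomial symplectomorphism, Lagrangian knot,
generating family}

\begin{document}
\begin{abstract}
By the Abhyankar--Moh--Suzuki theorem, every affine line in $\C^2$ can be
straightened by a polynomial symplectomorphism. We prove that the
corresponding statement for Lagrangian affine spaces in $\C^{2n}$ is false
for every $n\ge2$, even if all diffeomorphisms preserving the real part of
the symplectic form are allowed. Our example is parametrized by polynomials
of degree at most five, and an explicit polynomial automorphism sends it to
a linear subspace. It remains symplectically knotted after multiplication
by any linear Lagrangian, and its real points form a knotted Lagrangian in
$\R^{2n}$. We also determine which Lagrangian affine planes that doubly
cover the base can be straightened. Finally, we show that every isotropic
affine space can be straightened in a sufficiently large ambient space.
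\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection*{Notation and conventions}

On $\R^{2n}=T^*\R^n$ and on $\C^{2n}=T^*\C^n$ we use coordinates $(x;y)$
and put
\[
 \lambda=\sum_i y_i\,dx_i,\qquad \omega=d\lambda,\qquad \pi(x;y)=x.
\]
The restriction of $\pi$ to a submanifold is also denoted by $\pi$. We
identify $\C^{2n}$ with $T^*\R^{2n}$ by means of the coordinates
$(\Re x,\Im x;\Re y,-\Im y)$. The real Liouville form is then $\Re\lambda$.

An \emph{affine space in $\C^m$} is a closed algebraic subvariety
isomorphic to some $\C^k$. It is \emph{rectifiable} if a polynomial
automorphism of $\C^m$ sends it to a linear subspace. An isotropic affine
space in $\C^{2n}$ is \emph{polynomially standard} if this automorphism can
be chosen to preserve $\omega$.

A Lagrangian submanifold of $T^*\R^N$ is \emph{smoothly standard} if it is
the image of the zero section under a $C^\infty$ symplectomorphism of
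$T^*\R^N$. No condition at infinity is imposed on the symplectomorphism.
Otherwise the submanifold is \emph{knotted}. For complex Lagrangians these
terms refer to $\Re\omega$. A polynomially standard Lagrangian is smoothly
standard.

Homology is taken with coefficients in $\Z/2$.

\subsection{The embedding problem and its Lagrangian form}

The embedding problem of Abhyankar and Sathaye asks whether every affine
$k$-space in $\C^m$ is rectifiable. The answer is affirmative for lines in
the plane, by Abhyankar--Moh and Suzuki \cite{AM,Suzuki}. It is also
affirmative for $m\ge2k+2$, by Jelonek, Kaliman, Nori, and Srinivas
\cite{Jelonek,Kaliman,Srinivas}. Nonrectifiable hypersurfaces in $\C^m$,
$m\ge4$, were recently constructed in \cite{OpenAI}.

Every curve in $\C^2$ is Lagrangian, and an automorphism of the plane
becomes symplectic after one coordinate is rescaled. The
Abhyankar--Moh--Suzuki theorem is therefore the case $n=1$ of the following
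problem.

\begin{problem}[The Lagrangian Abhyankar--Moh problem]\label{prob:main}
Let $L\subset\C^{2n}$ be a Lagrangian affine space.
\begin{enumerate}
\item Is $L$ polynomially standard?
\item Does a holomorphic symplectomorphism send $L$ to a linear subspace?
\item Is $L$ at least smoothly standard?
\end{enumerate}
\end{problem}

We do not know a printed statement of the problem in this form. The closest
earlier work concerns its relation to quantization. Kontsevich
\cite[Conjecture~5]{Kont} predicted, in particular, that every Lagrangian
affine space is the arithmetic support of a holonomic $\mathcal D$-module
of multiplicity one. Kanel-Belov and Fedorov \cite{KF} disproved this with
the plane
\begin{equation}\label{eq:KF}
 L_{\mathrm{KF}}=\{(v,\,2z+v^2z^2;\;3v^2z^4,\,2v^3z^3):v,z\in\C\}.
\end{equation}
Tame symplectomorphisms lift to the Weyl algebra compatibly with reduction
modulo primes \cite{BK}, so no tame symplectomorphism straightens
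$L_{\mathrm{KF}}$. To answer (i) by this route, one needs the
Belov-Kanel--Kontsevich lifting conjecture, or its Morita version, for all
polynomial symplectomorphisms. A proof of the former is outlined in
\cite{KEY}. The latter is deduced in \cite{Dodd} from a lifting theorem
which, according to \cite{KF}, requires further hypotheses. Reduction
modulo primes does not apply to the maps in (ii) and (iii).

Part (iii) is a Lagrangian knot problem; see \cite{PS} for a survey.
Eliashberg and Polterovich \cite{EP} proved that a Lagrangian plane in
$\R^4$ which is linear outside a compact set is standard. Seidel
\cite{Seidel} constructed Lagrangian spheres that are smoothly isotopic but
not Lagrangian isotopic.

\subsection{Knotted Lagrangian planes}

Let $L_2\subset\C^4$ be the image of
\begin{equation}\label{eq:plane}
 j:\C^2\longrightarrow T^*\C^2,\qquad
 (z,v)\longmapsto\bigl(z^2,\;v;\;z-vz^3,\;-\tfrac25z^5\bigr).
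\end{equation}
For $n\ge2$, let $L_n\subset\C^{2n}$ be the product of $L_2$ with the zero
section of $T^*\C^{n-2}$.

\begin{theorem}\label{thm:main}
All three parts of Problem~\ref{prob:main} have a negative answer for every
$n\ge2$. More precisely:
\begin{enumerate}
\item $L_n$ is a rectifiable Lagrangian affine space;
\item $L_n$ is knotted, and so is its product with the zero section of
$T^*\R^m$ for every $m$;
\item the real locus $L_n\cap\R^{2n}$ is a knotted Lagrangian in $\R^{2n}$,
although a real polynomial automorphism sends it to a linear subspace.
\end{enumerate}
\end{theorem}

Thus the knotting is purely symplectic: the pair $(\C^{2n},L_n)$ is
standard both algebraically and differentiably. The same method shows that
$L_{\mathrm{KF}}$ is knotted (Proposition~\ref{prop:KF}). Our plane shares
with the construction of \cite{KF} the feature that it is swept out by
nodal cubics, whose double points are separated by the momentum conjugate
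to $v$.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Over any field of characteristic zero, the Lagrangian affine space
defined by the formulas for $L_n$ is not sent to a linear subspace by a
polynomial symplectomorphism.
\item For every $N\ge4$, there is a knotted, properly embedded,
area-minimizing Lagrangian in Euclidean $\R^{2N}$ which a diffeomorphism of
$\R^{2N}$ sends to a linear subspace.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} does not use $\mathcal D$-modules. The
plane $L_2$ is a branched double cover of $\C^2$. There is a loop in $\C^2$
which exchanges the two sheets and over which a primitive of $\lambda$
vanishes on both. If $L_2$ were smoothly standard, then over a large ball
the two sheets would be the only critical points of a family of functions
in a fixed interval of values (Proposition~\ref{prop:family}). Along the
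loop, their descending discs would form a basis of a relative homology
group, and the monodromy would exchange the basis vectors. This is
impossible because the loop is contractible.

The ingredients are the extension-after-restriction argument of Ekeland and
Hofer \cite{EH} and the generating functions of Laudenbach and Sikorav
\cite{LS,Sikorav}. Proposition~\ref{prop:family} is a counterpart, for
generating functions, of the microlocal cut-off of Kashiwara and Schapira
\cite[\S5.2]{KS}; compare its use by Guillermou \cite{Guillermou}.
Morse-theoretic restrictions on fronts that have a generating family appear
in the work of Chekanov and Pushkar' \cite{CP}.

\subsection{Double planes and isotropic embeddings}

For double covers of the plane, the obstruction is complete.

\begin{theorem}\label{thm:double}
Let $L\subset\C^4$ be a Lagrangian affine plane such that $\pi:L\to\C^2$ is
finite of degree two. The following are equivalent:
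\begin{enumerate}
\item $L$ is smoothly standard;
\item $L$ is polynomially standard;
\item a polynomial symplectomorphism that permutes the fibers of $\pi$
sends $L$ to the parabolic cylinder $\{x_1=y_1^2,\ y_2=0\}$.
\end{enumerate}
\end{theorem}

Enlarging the ambient space, without enlarging the subvariety, removes the
knotting. This is a direct adaptation of the classical arguments for large
codimension.

\begin{proposition}\label{prop:isotropic}
Let $X\subset\C^{2n}$ be an isotropic affine space of dimension $k$.
\begin{enumerate}
\item If $n\ge2k+2$, then $X$ is polynomially standard.
\item For every $n$, the subvariety
$X\times\{0\}\subset\C^{2n}\times\C^{2k}$ is polynomially standard.
\item The plane $L_2\times\{0\}\subset\C^4\times\C^2$ is polynomially
standard.
\end{enumerate}
\end{proposition}

Section~\ref{sec:families} constructs the generating families.
Section~\ref{sec:counterexamples} derives the obstruction and proves
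Theorem~\ref{thm:main}. Theorem~\ref{thm:double} is proved in
Section~\ref{sec:double}, and Proposition~\ref{prop:isotropic} in
Section~\ref{sec:isotropic}.

\section{Generating families for standard Lagrangians}\label{sec:families}

All manifolds and forms in this section are real. We write $0_M$ for the
zero section of $T^*M$.

\subsection{Reduction to compact support}

We include the proof of the following well-known lemma; compare \cite{EH}.

\begin{lemma}\label{lem:extension}
Let $\varphi$ be a symplectomorphism of $\R^{2N}$, and let $B$ be a closed
ball. There is a compactly supported time-dependent Hamiltonian whose
time-one map agrees with $\varphi$ on $B$.
\end{lemma}
\begin{proof}
The maps
\[
 w\longmapsto t^{-1}\bigl(\varphi(tw)-\varphi(0)\bigr)+t\varphi(0),
 \qquad 0<t\le1,
\]
are symplectomorphisms. They extend smoothly to $t=0$, with value
$d\varphi(0)$. The linear symplectic group is connected, so there is a
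smooth path $\varphi_t$ of symplectomorphisms from the identity to
$\varphi$. Its generating vector field is Hamiltonian because $\R^{2N}$ is
simply connected. Multiply the Hamiltonian by a compactly supported
function equal to one near the compact set $\bigcup_t\varphi_t(B)$.
\end{proof}

\begin{theorem}[Laudenbach--Sikorav, Sikorav \cite{LS,Sikorav}; see also
\cite{Brunella}]\label{thm:LS}
Let $M$ be a closed manifold, and let $\psi$ be the time-one map of a
compactly supported time-dependent Hamiltonian on $T^*M$. There is a smooth
function $S(q,e)$ on $M\times\R^k$, for some $k$, such that:
\begin{enumerate}
\item outside a compact set, $S$ is a nondegenerate quadratic form in $e$
plus a constant;
\item zero is a regular value of $\partial_eS$, and
$(q,e)\mapsto(q;\partial_qS)$ is a diffeomorphism from
$\{\partial_eS=0\}$ onto $\psi(0_M)$.
\end{enumerate}
\end{theorem}

Under the diffeomorphism in (ii), the function $S$ becomes a primitive of
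$\lambda$ on $\psi(0_M)$.

\subsection{Localization in the cotangent fibers}

Lemma~\ref{lem:extension} replaces a smoothly standard Lagrangian by one to
which Theorem~\ref{thm:LS} applies. Over a given compact part of the base,
however, the new Lagrangian may have additional sheets, and we have no
control over their critical values. We only know that their covectors are
large. The next proposition uses this fact to remove them.

\begin{proposition}\label{prop:family}
Let $L\subset T^*\R^N$ be smoothly standard, and let $\sigma:L\to\R$
satisfy $d\sigma=\lambda|_L$. Suppose that $\pi:L\to\R^N$ is proper over an
open set $\Omega$. Let $U\subset\Omega$ be compact, and put
$L_U=L\cap\pi^{-1}(U)$.

There exist a product $Y$ of a flat torus and a Euclidean space, a number
$T>0$ with $|\sigma|<T$ on $L_U$, a smooth family of functions
$F_x:Y\to\R$, $x\in\R^N$, and a continuous map $\eta:L_U\to Y$ with the
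following properties.
\begin{enumerate}
\item The derivative $\partial_xF$ is bounded, and $|dF_x|\ge1$ outside a
compact subset of $Y$ independent of $x$.
\item For $x\in U$, the map $\eta$ sends $L\cap\pi^{-1}(x)$ bijectively
onto the set of critical points of $F_x$ with values in $[-T,T]$, and
$F_x(\eta(p))=\sigma(p)$.
\item The critical point $\eta(p)$ is nondegenerate if and only if
$d\pi:T_pL\to\R^N$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: constants and a linear shear.}
Let $U_r$ denote the closed $r$-neighborhood of $U$. Choose $\delta>0$ with
$U_{2\delta}\subset\Omega$. By properness, we may choose $T>0$ such that
\begin{equation}\label{eq:T}
 |\sigma|+\tfrac12|y|^2<T\qquad\text{on }L\cap\pi^{-1}(U_{2\delta}).
\end{equation}
Fix $\kappa\ge\max(1,10T/\delta^2)$, and put
\[
 A(x;y)=(x-y/\kappa;\,y),\qquad L'=A(L).
\]
The map $A$ is symplectic, so $L'$ is smoothly standard. We write $(q;y)$
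for the coordinates of its points. A primitive $\sigma'$ of $\lambda|_{L'}$
is given by
\[
 \sigma'\circ A=\sigma-|y|^2/(2\kappa).
\]
Put $P=\{(q;y):q\in U_\delta,\ |y|\le\kappa\delta\}$. For $(q;y)\in P$ we
have $q+y/\kappa\in U_{2\delta}$. Hence \eqref{eq:T} gives
\begin{equation}\label{eq:small-action}
 |\sigma'|<T\qquad\text{on }L'\cap P.
\end{equation}

\emph{Step 2: a generating function for $L'$ near $P$.}
Write $L'=\varphi(0_{\R^N})$ with $\varphi$ a symplectomorphism. Choose a
closed ball $B$, centered at the origin, whose interior contains
$\varphi^{-1}(P)$. Let $\psi$ be the time-one map given by
Lemma~\ref{lem:extension}. Since $\psi^{-1}=\varphi^{-1}$ on $\varphi(B)$,
\begin{equation}\label{eq:agree}
 \psi(0_{\R^N})\cap\varphi(B)=L'\cap\varphi(B)=\varphi(B\cap0_{\R^N}).
\end{equation}
Choose a ball in $\R^N$ over which both $\varphi(B)$ and the support of the
Hamiltonian lie. Regard it as a subset of the torus $M=\R^N/D\Z^N$, with
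$D$ sufficiently large. Extend the Hamiltonian by zero to $T^*M$, and let
$S$ be the function on $Y=M\times\R^k$ given by Theorem~\ref{thm:LS}.

The set \eqref{eq:agree} is a disc, on which $S$ and $\sigma'$ are both
primitives of $\lambda$. After adding a constant to $S$, we may assume that
they coincide there. In particular, they coincide on $L'\cap P$.

\emph{Step 3: definition of the family.}
The critical set of $S$ is compact. By Sard's theorem, there is an interval
$[a,b]\subset(-2T,-T)$, with $a<b$, consisting of regular values of $S$.
Choose a smooth function $\Theta:\R\to\R$ with
\[
 \Theta'\ge1,\qquad \Theta(s)=s\quad(s\ge b),\qquad \Theta(a)\le-5T.
\]
Then
\begin{equation}\label{eq:gap}
 -5T\le\Theta(S)\le-3T\quad\Longrightarrow\quad
 a\le S\le b\quad\Longrightarrow\quad dS\ne0.
\end{equation}
Choose also a smooth function $\beta:\R\to\R$ with
\[
 0\le\beta'\le1,\qquad \beta(s)=s\quad(s\le3T),\qquad
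 \beta(s)=4T\quad(s\ge5T),
\]
and put $\rho(u)=\beta(\kappa|u|^2/2)$. For $|u|\ge\delta$ we have
$\rho=4T$ and $d\rho=0$. Thus $\rho$ defines a smooth function on $M$, and
$|d\rho|\le\kappa\delta$ everywhere. Define
\begin{equation}\label{eq:F}
 F_x(q,e)=\Theta\bigl(S(q,e)\bigr)+\rho(q-x).
\end{equation}
We have $|\partial_xF|\le\kappa\delta$ and
$|\partial_eF|\ge|\partial_eS|$. The latter tends to infinity with $|e|$,
which proves (i).

\emph{Step 4: the critical points.}
Let $x\in U$, and let $(q,e)$ be a critical point of $F_x$ with
$|F_x(q,e)|\le T$. Put $y=\partial_qS(q,e)$. Then
\begin{equation}\label{eq:critical}
 \partial_eS=0,\qquad \Theta'(S)\,y=-d\rho(q-x).
\end{equation}
Suppose that the distance from $q$ to $x$ in $M$ is at least $\delta$. Then
$dS=0$ and $\Theta(S)=F_x-4T\in[-5T,-3T]$, contrary to \eqref{eq:gap}.
Hence $q\in U_\delta$. Since $\Theta'\ge1$, equation~\eqref{eq:critical}
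also gives $|y|\le\kappa\delta$. Therefore
\[
 (q;y)\in\psi(0_M)\cap P=L'\cap P.
\]
By \eqref{eq:small-action} we have $|S(q,e)|<T$, so $\Theta$ is the
identity near $S(q,e)$. It follows that $\rho(q-x)=F_x-S<2T$, and hence
that
\begin{equation}\label{eq:local}
 F_x(q,e)=S(q,e)+\tfrac\kappa2|q-x|^2
\end{equation}
near the critical point. Equation~\eqref{eq:critical} now reads
$y=\kappa(x-q)$. Thus $p=(x;y)=A^{-1}(q;y)$ belongs to $L$, and the
critical value is
\[
 \sigma'(q;y)+|y|^2/(2\kappa)=\sigma(p).
\]

Conversely, let $p=(x;y)\in L_U$ and put $q=x-y/\kappa$. By \eqref{eq:T},
\[
 \tfrac\kappa2|q-x|^2=|y|^2/(2\kappa)<T.
\]
Hence $|q-x|<\delta$ and $|y|<\kappa\delta$, so $A(p)\in L'\cap P$. Let
$\eta(p)$ be the unique point of $\{\partial_eS=0\}$ corresponding to
$A(p)$. It depends continuously and injectively on $p$. By
\eqref{eq:small-action}, formula~\eqref{eq:local} holds near $\eta(p)$.
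Thus $\eta(p)$ is a critical point of $F_x$ with value $\sigma(p)$. This
proves (ii).

\emph{Step 5: nondegeneracy.}
By \eqref{eq:local}, the kernel of the Hessian of $F_x$ at $\eta(p)$ is
defined by
\[
 d(\partial_eS)=0,\qquad d(\partial_qS)+\kappa\,dq=0.
\]
The first equation defines the tangent space of $\{\partial_eS=0\}$. We
identify it with $T_{A(p)}L'$, using \eqref{eq:agree} and the fact that $P$
lies in the interior of $\varphi(B)$. The second equation then reads
$d(q+y/\kappa)=0$. Since $q+y/\kappa=\pi\circ A^{-1}$, the kernel of the
Hessian is isomorphic to the kernel of $d\pi$ on $T_pL$.
\end{proof}

\section{Counterexamples to Lagrangian rectification}
\label{sec:counterexamples}

We first derive a restriction on smoothly standard Lagrangians, and then
apply it to the planes \eqref{eq:plane} and \eqref{eq:KF}.

\subsection{The obstruction}

Let $L\subset T^*\R^N$ be a Lagrangian submanifold with a primitive
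$\sigma$ of $\lambda|_L$. Let $\Omega\subset\R^N$ be a convex open set over
which $\pi:L\to\R^N$ is proper.

\begin{definition}\label{def:lowest}
A \emph{regular fiber} is the fiber of $\pi:L\to\R^N$ over a regular value
in $\Omega$. It is a finite set, possibly empty. It is \emph{level} if
$\sigma$ is constant on it. A point of $L$ is \emph{lowest} if it belongs
to a regular fiber and minimizes $\sigma$ on that fiber.
\end{definition}

Ties are allowed, so every point of a level fiber is lowest.

\begin{theorem}\label{thm:obstruction}
Suppose that $L$ is smoothly standard and has a level fiber
$\{p_1,\dots,p_d\}$ of $d$ points. Then:
\begin{enumerate}
\item every regular fiber has at least $d$ points;
\item for $i\ne j$, no path consisting of lowest points joins $p_i$ to
$p_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a compact convex set $U\subset\Omega$ containing $\pi(p_1)$ and the
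projection of the fiber or path under consideration. Apply
Proposition~\ref{prop:family}. By its first assertion, each $F_x$ satisfies
the Palais--Smale condition on the complete manifold $Y$. The deformation
and handle-attachment theorems of Morse theory therefore apply
\cite{Palais}.

\emph{Step 1: a constant local system.}
Choose $\varepsilon>0$ with $|\sigma|<T-2\varepsilon$ on $L_U$. For
$x\in U$ and $0\le s\le2\varepsilon$, consider the pair
\[
 Y_x^s=\bigl(\{F_x\le T-2\varepsilon+s\},\ \{F_x\le-T+s\}\bigr).
\]
The function $F_x$ has no critical values in $[-T,-T+2\varepsilon]$ or in
$[T-2\varepsilon,T]$. Hence inclusions identify the groups $H_*(Y_x^s)$ for
all $s$. Denote the resulting vector space by $V_x$.

Since $\partial_xF$ is bounded, $\sup|F_x-F_{x'}|\le\varepsilon$ whenever
$x$ and $x'$ are sufficiently close. The inclusions
$Y_x^s\subset Y_{x'}^{s+\varepsilon}$, $0\le s\le\varepsilon$, then define
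a map $V_x\to V_{x'}$. For three mutually close points, the inclusions
\[
 Y_x^0\subset Y_{x'}^{\varepsilon}\subset Y_{x''}^{2\varepsilon}
\]
show that these maps are compatible with composition. Taking $x''=x$ shows
that they are isomorphisms. They make the $V_x$ a local system on $U$. As
$U$ is convex, this local system is constant, and we identify all $V_x$
with one vector space $V$.

\emph{Step 2: the class of a lowest point.}
Let $p\in L_U$ be lowest, and put $x=\pi(p)$ and $c=\sigma(p)$. The
critical points of $F_x$ with values in $[-T,T]$ are nondegenerate, and $c$
is their least value. Let $m$ be the index of $\eta(p)$. By a
\emph{descending disc} for $p$ we mean a smooth map $\Delta$ from the
closed unit $m$-ball to $Y$ such that:
\begin{itemize}
\item $\Delta(0)=\eta(p)$;
\item $F_x\circ\Delta$ attains its maximum only at $0$, where its Hessian
is negative definite;
\item $F_x\circ\Delta<-T+2\varepsilon$ on the boundary.
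\end{itemize}
Such a disc exists with boundary in $\{F_x\le-T\}$. Indeed, take a small
disc in a Morse chart and continue it along the negative gradient flow;
there are no critical values in $[-T,c)$.

For the same reason,
\begin{equation}\label{eq:handles}
 H_*\bigl(\{F_x\le c\},\{F_x\le-T+2\varepsilon\}\bigr)
 \simeq H_*\bigl(\{F_x\le c\},\{F_x<c\}\bigr).
\end{equation}
The right side is the direct sum of the local Morse groups of the critical
points at level $c$, each of which is one-dimensional. A descending disc
for $p$ lies in $\{F_x<c\}$ away from its center. At its center, it is
tangent to a maximal subspace on which the Hessian is negative definite. It
therefore represents the generator of the summand belonging to $\eta(p)$.
In particular, its class
\[
 e(p)\in H_*(Y_x^{2\varepsilon})=V
\]
does not depend on the choice of the disc.

\emph{Step 3: the class is locally constant.}
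Choose a descending disc $\Delta$ for $p$ with boundary in $\{F_x\le-T\}$.
It is a relative cycle of $Y_x^0$. Let $p'\in L_U$ be a lowest point close
to $p$, and put $x'=\pi(p')$. Then $\eta(p')$ is close to $\eta(p)$ and has
the same index. Recall that $Y$ is an abelian group, and consider the
translated disc
\[
 \Delta'=\Delta+\bigl(\eta(p')-\eta(p)\bigr).
\]
The function $F_{x'}\circ\Delta'$ is $C^2$-close to $F_x\circ\Delta$ and
has a critical point at $0$. Hence $\Delta'$ is a descending disc for $p'$
when $p'$ is sufficiently close to $p$. Translation along a short segment
is a homotopy from $\Delta$ to $\Delta'$ through relative cycles of
$Y_{x'}^{2\varepsilon}$. By the definition of the map $V_x\to V_{x'}$, we
obtain $e(p')=e(p)$. Thus $e$ is constant along every path of lowest points
in $L_U$.

\emph{Step 4: the level fiber.}
For $x=\pi(p_1)$, the function $F_x$ has only one critical value $c$ in
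$[-T,T]$. The group \eqref{eq:handles} therefore maps isomorphically onto
$V$, and $e(p_1),\dots,e(p_d)$ form a basis of $V$. These vectors are
distinct, so Step~3 proves (ii). The Morse inequalities show that every
regular fiber over $U$ has at least $\dim V=d$ points, which proves (i).
\end{proof}

\subsection{A Lagrangian plane of degree five}

\begin{lemma}\label{lem:plane}
The map \eqref{eq:plane} is a closed Lagrangian embedding. Its image is
sent to a linear subspace by a polynomial automorphism with rational
coefficients.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:primitive}
 j^*\lambda=2z(z-vz^3)\,dz-\tfrac25z^5\,dv=d\sigma,\qquad
 \sigma=\tfrac23z^3-\tfrac25vz^5.
\end{equation}
Hence $j^*\omega=0$. Define polynomials $Z,W$ on $\C^4$ by
\begin{equation}\label{eq:cohn}
 \begin{pmatrix}Z\\W\end{pmatrix}=
 \begin{pmatrix}1+x_1x_2&x_2^2\\-x_1^2&1-x_1x_2\end{pmatrix}
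 \begin{pmatrix}y_1\\-\tfrac52y_2\end{pmatrix}.
\end{equation}
The square matrix is that of Cohn \cite{Cohn}, and its determinant is one.
Thus $(x_1,x_2,Z,W)$ is a polynomial coordinate system, and so is
$(Z,x_2,x_1-Z^2,W)$. Substitution gives
\begin{align*}
 Z\circ j&=(1+vz^2)(1-vz^2)z+v^2z^5=z,\\
 W\circ j&=-z^5(1-vz^2)+(1-vz^2)z^5=0.
\end{align*}
In the second coordinate system, therefore, $j(z,v)=(z,v,0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemma~\ref{lem:plane}.

For (ii), the projection $\pi(z,v)=(z^2,v)$ of $L_2$ is proper over
$\Omega=\C^2$. Its regular values are the points with $x_1\ne0$. A
primitive of the real Liouville form is $\Re\sigma$. By
\eqref{eq:primitive}, $\sigma$ vanishes at both points $(\pm z,v)$ whenever
$vz^2=5/3$. Hence every point of the path
\[
 z=e^{i\theta},\qquad v=\tfrac53e^{-2i\theta},\qquad 0\le\theta\le\pi,
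\]
lies in a level fiber and is lowest. Its endpoints $(1,5/3)$ and $(-1,5/3)$
are distinct points of the same level fiber. By
Theorem~\ref{thm:obstruction}(ii), $L_2$ is knotted.

The product of $L_2$ with the zero section of $T^*\R^m$ has the proper
projection $\pi\times\mathrm{id}$ and the same primitive. The same path,
with the additional coordinates equal to zero, shows that this product is
knotted. This covers $L_n$ and all the products in (ii).

For (iii), Lemma~\ref{lem:plane} shows that $L_2\cap\R^4=j(\R^2)$ and
provides the required real automorphism. The projection of this surface to
$\R^2$ is proper. Its fiber over $(1,5/3)$ is level and has two points,
whereas its fiber over $(-1,0)$ is empty. By
Theorem~\ref{thm:obstruction}(i), it is knotted. The argument is unchanged
after multiplication by a zero section.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) A straightening symplectomorphism, its inverse, and the resulting
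linear subspace would be defined over a finitely generated subfield. An
embedding of that subfield into $\C$ would make $L_n$ polynomially
standard.

(ii) The identification $\C^4=T^*\R^4$ is an isometry. The complex
submanifold $L_2$ is area-minimizing by Wirtinger's inequality, and so is
its product with $\R^{N-4}$. Apply Theorem~\ref{thm:main}(i) and (ii).
\end{proof}

\subsection{The plane of Kanel-Belov and Fedorov}

By \cite{KF}, the parametrization in \eqref{eq:KF} is a closed embedding,
and $\lambda$ has the primitive $\sigma=v^3z^4+\frac45v^5z^5$ on its image.
The projection is not proper along $v=0$, so here we use a smaller set
$\Omega$.

\begin{proposition}\label{prop:KF}
The plane $L_{\mathrm{KF}}$ is knotted.
\end{proposition}
\begin{proof}
For $v\ne0$, use the coordinate $s=1+v^2z$ in place of $z$. Then
\[
 \pi(v,s)=\bigl(v,(s^2-1)/v^2\bigr),\qquad
 \sigma(v,s)-\sigma(v,-s)=\tfrac85v^{-5}g(s),\qquad g(s)=s^3(s^2+5).
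\]
Thus $\pi$ is proper over $\{v\ne0\}$. A point with $s\ne0$ minimizes
$\Re\sigma$ on its fiber exactly when $\Re(v^{-5}g(s))\le0$.

Move $s$ from $i\sqrt5$ to $i$ along the imaginary axis, then to $-i$ along
a unit semicircle, and then to $-i\sqrt5$ along the imaginary axis. The
function $g$ vanishes only at the endpoints of this path. Its argument is
constant on each of the two segments. On the semicircle it changes
monotonically by $3\pi$, since
\[
 \Re\frac{sg'(s)}{g(s)}=3+\Re\frac{2s^2}{s^2+5}>0\qquad(|s|=1)
\]
and $s^2+5$ describes a closed curve in the right half-plane. We may
therefore move $v$ simultaneously along an arc of the unit circle of length
$3\pi/5$, keeping $v^{-5}g(s)$ real and nonpositive. Finally, keep
$s=-i\sqrt5$ and return $v$ along the same arc to its initial value $v_0$.

The arc lies in an open half-plane $H\subset\C\setminus\{0\}$. Take
$\Omega=H\times\C$. We have constructed a path of lowest points joining the
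two points $(v_0,\pm i\sqrt5)$ of a level fiber.
Theorem~\ref{thm:obstruction}(ii) completes the proof.
\end{proof}

\section{Lagrangian double planes}\label{sec:double}

We use two kinds of polynomial symplectomorphisms that permute the fibers
of $\pi$: cotangent lifts of polynomial automorphisms of the base, and the
shears $(x;y)\mapsto(x;y-dG(x))$, where $G$ is a polynomial.

\begin{lemma}\label{lem:normal-form}
Let $L$ be as in Theorem~\ref{thm:double}. After applying such maps, there
are coordinates $(z,v)$ on $L$ and a polynomial $h$ such that
\[
 (x;y)=\Bigl(z^2,\,v;\ \frac{\partial_z\sigma}{2z},\,\partial_v\sigma\Bigr),
 \qquad \sigma=z^3h(z^2,v).
\]
Moreover, $h(0,v)$ is a nonzero constant, and all critical points of
$\sigma$ lie on the line $z=0$.
\end{lemma}
\begin{proof}
The double cover $\pi$ is the quotient of $L\simeq\C^2$ by an involution.
Every automorphism of $\C^2$ of finite order is linear in suitable
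polynomial coordinates \cite{Kambayashi}. Since the quotient is smooth, the
involution is a reflection $(z,v)\mapsto(-z,v)$. After an automorphism of
the base, $\pi(z,v)=(z^2,v)$.

Let $\sigma$ be a polynomial primitive of $\lambda|_L$. Its even part in
$z$ is a polynomial in $x$, which we remove by a shear. We have
$\partial_z\sigma=2zy_1$ and $\partial_v\sigma=y_2$. The first equation
shows that $\sigma$ has no term linear in $z$, so $\sigma=z^3h(z^2,v)$.

Along $z=0$, the image of the vector $\partial_z$ in $\C^4$ is
$(0,0;\frac32h(0,v),0)$. Hence $h(0,v)$ has no zeros and is constant.
Finally, $y_1$ and $y_2$ are odd in $z$. If $d\sigma$ vanished at a point
with $z\ne0$, the distinct points $(\pm z,v)$ would have the same image
$(z^2,v;0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
The symplectomorphism $(x_1,x_2;y)\mapsto(x_1-y_1^2,x_2;y)$ straightens the
parabolic cylinder. Thus (iii) implies (ii), which implies (i).

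Put $L$ in the form of Lemma~\ref{lem:normal-form}. If $h$ is constant,
then $y_1=\frac32hz$ and $y_2=0$, and a rescaling of $x_1$ and $y_1$ gives
(iii). It remains to prove that $L$ is knotted when $h$ is not constant.

\emph{Step 1: the general fiber of $\sigma$ is connected.}
Suppose that $\sigma=R(u)$, with $u\in\C[z,v]$ and $\deg R\ge2$. Let $c$ be
a root of $R'$. The curve $u=c$ consists of critical points of $\sigma$, so
$u-c$ is a constant multiple of a power of $z$. Then $\sigma$ depends only
on $z$. Its derivative vanishes only at $z=0$, and there to order exactly
two. Hence $h$ is constant, a contradiction.

By Bertini's theorem, a polynomial that is not a composite of this kind has
irreducible general fiber. A polynomial is also a locally trivial fibration
outside finitely many values \cite{Verdier}. We can therefore choose a
finite set $\Sigma\subset\C$, containing $0$, such that $\sigma$ is a
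locally trivial fibration with connected fibers over $\C\setminus\Sigma$.
The open set
\[
 E=\{p\in L:\Re\sigma(p)<0,\ \sigma(p)\notin\Sigma\}
\]
is then path connected.

\emph{Step 2: a path of lowest points.}
Take $\Omega=\C^2$. On $E$ we have $z\ne0$, and $\sigma$ is odd in $z$.
Thus every point of $E$ is lowest. The nonconstant polynomial $h$ has a
zero, and $x_1\ne0$ at this zero. The two points above it form a level
fiber on which $\sigma=0$. At each of them $\sigma$ is a submersion, so
each is the endpoint of a short path which otherwise lies in $E$. Joining
these paths inside $E$ and applying Theorem~\ref{thm:obstruction}(ii), we
conclude that $L$ is knotted.
\end{proof}

\section{Isotropic embeddings in larger spaces}\label{sec:isotropic}

\subsection{Rectification by projection to the base}

\begin{lemma}\label{lem:projection}
Let $X\subset\C^{2n}$ be an isotropic affine space. If $\pi$ maps $X$
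isomorphically onto a rectifiable affine space in $\C^n$, then $X$ is
polynomially standard.
\end{lemma}
\begin{proof}
After a cotangent lift, $X$ is parametrized by $t\mapsto(t,0;y(t))$, where
$t\in\C^k$. Isotropy gives $\sum_{i\le k}y_i(t)\,dt_i=dg$ for a polynomial
$g$. Put $x'=(x_1,\dots,x_k)$ and
\[
 G(x)=g(x')+\sum_{i>k}x_i\,y_i(x').
\]
Then $y=dG$ on $X$, so the shear defined by $G$ sends $X$ to a linear
subspace.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:isotropic}]
(i) The closure in $\PP^{2n-1}$ of the set of secant directions of $X$ has
dimension at most $2k$. It contains the tangent directions of $X$ and its
points at infinity. The linear symplectic group acts transitively on
$\PP^{2n-1}$, and $2k+(n-1)<2n-1$. Hence the projectivization of a general
Lagrangian subspace misses this closure. Projection along that subspace is
a closed embedding of $X$ into $\C^n$. Its image is rectifiable because
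$n\ge2k+2$ \cite{Jelonek,Kaliman,Srinivas}. Apply
Lemma~\ref{lem:projection}.

(ii) Let $(u;u^*)$ be the coordinates on $\C^{2k}$. For a linear form
$\ell$ on $\C^{2n}$, an integer $m\ge0$, and $c\in\C$, the Hamiltonian
$c\,u_i^*\ell^m$ has a polynomial flow. On the subspace $u^*=0$, its
time-one map adds $c\ell^m$ to $u_i$ and fixes the other coordinates.
Powers of linear forms span the polynomial ring. By composing such maps, we
can therefore send $X\times\{0\}$ to
\[
 \{(w,f(w);0):w\in X\}\subset\C^{2n}\times\C^{2k}
\]
for any polynomial map $f:\C^{2n}\to\C^k$. Choose $f$ to be an isomorphism
on $X$. The projection of the new subvariety to the base $\C^n\times\C^k$
is then a polynomial graph over $\C^k$, so Lemma~\ref{lem:projection}
applies.

(iii) Use one additional pair $(u;u^*)$, and take for $f$ the polynomial
$Z$ of \eqref{eq:cohn}. The projection to the base becomes
$(z,v)\mapsto(z^2,v,z)$, which is again a graph.
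\end{proof}

\subsection{Remarks on this approach}

Theorem~\ref{thm:obstruction} distinguishes a Lagrangian from the linear
one, but it does not distinguish two knotted Lagrangians from each other.
In particular, we do not know whether $L_2$ and $L_{\mathrm{KF}}$ are
equivalent, or how many classes of Lagrangian affine planes there are under
polynomial, holomorphic, or smooth symplectomorphisms.

\begin{thebibliography}{99}

\bibitem{AM} S.~S. Abhyankar and T.-T. Moh, \emph{Embeddings of the line in
the plane}, J. Reine Angew. Math. \textbf{276} (1975), 148--166.

\bibitem{BK} A. Belov-Kanel and M. Kontsevich, \emph{Automorphisms of the
Weyl algebra}, Lett. Math. Phys. \textbf{74} (2005), 181--199.

\bibitem{Brunella} M. Brunella, \emph{On a theorem of Sikorav}, Enseign.
Math. \textbf{37} (1991), 83--87.

\bibitem{CP} Yu.~V. Chekanov and P.~E. Pushkar', \emph{Combinatorics of
fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math.
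Surveys \textbf{60} (2005), 95--149.

\bibitem{Cohn} P.~M. Cohn, \emph{On the structure of the $GL_2$ of a ring},
Publ. Math. IH\'ES \textbf{30} (1966), 5--53.

\bibitem{Dodd} C. Dodd, \emph{The $p$-cycle of holonomic
$\mathcal D$-modules and quantization of exact algebraic Lagrangians},
arXiv:1510.05734.

\bibitem{EH} I. Ekeland and H. Hofer, \emph{Symplectic topology and
Hamiltonian dynamics}, Math. Z. \textbf{200} (1989), 355--378.

\bibitem{EP} Y. Eliashberg and L. Polterovich, \emph{Local Lagrangian
$2$-knots are trivial}, Ann. of Math. \textbf{144} (1996), 61--76.

\bibitem{Guillermou} S. Guillermou, \emph{Sheaves and symplectic geometry
of cotangent bundles}, Ast\'erisque \textbf{440} (2023); arXiv:1905.07341.

\bibitem{Jelonek} Z. Jelonek, \emph{The extension of regular and rational
embeddings}, Math. Ann. \textbf{277} (1987), 113--120.

\bibitem{Kaliman} S. Kaliman, \emph{Extensions of isomorphisms between
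affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc.
Amer. Math. Soc. \textbf{113} (1991), 325--334.

\bibitem{Kambayashi} T. Kambayashi, \emph{Automorphism group of a
polynomial ring and algebraic group action on an affine space}, J. Algebra
\textbf{60} (1979), 439--451.

\bibitem{KEY} A. Kanel-Belov, A. Elishev, and J.-T. Yu, \emph{Automorphisms
of Weyl algebra and a conjecture of Kontsevich}, arXiv:1802.01225.

\bibitem{KF} A. Kanel-Belov and T. Fedorov, \emph{The generalized Dixmier
conjecture and the two-dimensional Jacobian conjecture}, arXiv:2610.33919.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds},
Grundlehren Math. Wiss., vol.~292, Springer, 1990.

\bibitem{Kont} M. Kontsevich, \emph{Holonomic $\mathcal D$-modules and
positive characteristic}, Jpn. J. Math. \textbf{4} (2009), 1--25.

\bibitem{LS} F. Laudenbach and J.-C. Sikorav, \emph{Persistance
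d'intersection avec la section nulle au cours d'une isotopie hamiltonienne
dans un fibr\'e cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

\bibitem{OpenAI} OpenAI, \emph{An explicit noncoordinate polynomial with
affine three-space zero fibre}, preprint, 2026, github.com/openai/math.

\bibitem{Palais} R.~S. Palais, \emph{Morse theory on Hilbert manifolds},
Topology \textbf{2} (1963), 299--340.

\bibitem{PS} L. Polterovich and F. Schlenk, \emph{Lagrangian knots and
unknots -- an essay}, with an appendix by G. Dimitroglou Rizell,
arXiv:2406.15967.

\bibitem{Seidel} P. Seidel, \emph{Lagrangian two-spheres can be
symplectically knotted}, J. Differential Geom. \textbf{52} (1999),
145--171.

\bibitem{Sikorav} J.-C. Sikorav, \emph{Probl\`emes d'intersections et de
points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv.
\textbf{62} (1987), 62--73.

\bibitem{Srinivas} V. Srinivas, \emph{On the embedding dimension of an
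affine variety}, Math. Ann. \textbf{289} (1991), 125--132.

\bibitem{Suzuki} M. Suzuki, \emph{Propri\'et\'es topologiques des
polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de
l'espace $\mathbf C^2$}, J. Math. Soc. Japan \textbf{26} (1974), 241--257.

\bibitem{Verdier} J.-L. Verdier, \emph{Stratifications de Whitney et
th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\end{thebibliography}
\end{document}
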